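\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\El}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dH}{\operatorname{d_H}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Polynomial bounds in the finiteness principle for Lipschitz selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ assign to each point of a metric space a compact convex set of dimension at most $m$ in a Banach space. Fefferman and Shvartsman proved that $F$ has a $\gamma(m)$-Lipschitz selection if all its restrictions to $2^{m+1}$ points have $1$-Lipschitz selections. Their proof gives a bound for $\gamma(m)$ that is at least doubly exponential. We prove that $m+1\le\gamma(m)\le Cm^A$ with absolute constants $C$ and $A$. As the number of test points tends to infinity, the best constant in $\ell_p^d$, $1\le p\le2$, tends to exactly $d^{1/p}$. We also disprove Shvartsman's conjecture on balanced refinements.
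\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Main definitions and main results.}

Let $(\M,\rho)$ be a pseudometric space; distinct points may be at distance $0$ or $+\infty$. Let $Y$ be a real Banach space with closed unit ball $B$. For $m\ge1$, write $\K_m(Y)$ for the collection of non-empty compact convex subsets of $Y$ of dimension at most $m$. A \emph{selection} of $F:\M\to\K_m(Y)$ is a map $f$ with $f(x)\in F(x)$ for all $x$. We consider the condition
\begin{quote}
$(H_N)$\quad the restriction of $F$ to each set of at most $N$ points has a $1$-Lipschitz selection.
\end{quote}
Put
\[
\nu=\min\{m+1,\dim Y\},\qquad N(m,Y)=2^\nu .
\]
The finiteness principle of Fefferman and Shvartsman \cite{FS17,FS18} says that $(H_{N(m,Y)})$ implies the existence of a $\gamma$-Lipschitz selection, with $\gamma$ depending only on $m$. Let $\gamma(m)$ be the least such $\gamma$, for all $\M$ and $Y$ at once. Our main result is that $\gamma(m)$ has polynomial growth.

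\begin{theorem}\label{main}
There are absolute constants $C$ and $A$ such that every mapping $F:\M\to\K_m(Y)$ satisfying $(H_{N(m,Y)})$ has a $Cm^A$-Lipschitz selection. If $Y$ is a Hilbert space, one can take $A=8$. On the other hand, $\gamma(m)\ge m+1$.
\end{theorem}

The principle was conjectured in \cite{BS,S02}. Earlier cases include $Y=\R^2$ \cite{S02}, and $\M=\R^n$ with finite dimensional $Y$ \cite{FIL}. The number $N(m,Y)$ cannot be lowered \cite{S02}. The proof in \cite{FS17} first treats subsets of $(m+2)^{3m+3}$ points. It reaches that size from $N(m,Y)$ one point at a time, losing a factor of at least $2$ at each step, so the resulting bound is at least doubly exponential in $m$. Shvartsman \cite{S22,S23} later obtained good constants for $m=1$ and for $\dim Y=2$. We know of no other estimates of $\gamma(m)$.

The lower bound persists when more test points are allowed, and in that regime we can find the optimal constant. For $\dim Y=d<\infty$, let $\gamma_N(Y)$ be the infimum of those $\gamma$ for which $(H_N)$ implies a $\gamma$-Lipschitz selection, for all $\M$ and all $F:\M\to\K_d(Y)$. It is non-increasing in $N$; denote its limit by $\gamma_\infty(Y)$.

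\begin{theorem}\label{limit}
For every $d\ge1$,
\[
\gamma_\infty(\ell_p^d)=d^{1/p}\quad(1\le p\le2),\qquad \max_{\dim Y=d}\gamma_\infty(Y)=d .
\]
\end{theorem}

In particular, these spaces admit no finiteness principle with constant $1+\ve$ when $d\ge2$. Fefferman and Klartag \cite{FK} found an obstruction of this kind for $C^2$ extension.

We call a set-valued mapping \emph{$\lambda$-Lipschitz} if it is so for the Hausdorff distance $\dH$. Following \cite{FS18}, a \emph{$\lambda$-core} of $F$ is a $\lambda$-Lipschitz mapping $G:\M\to\K_m(Y)$ with $G(x)\subset F(x)$ for all $x$. The \emph{balanced refinements} of $F$ with parameters $\lambda_1,\lambda_2,\dots$ are
\begin{equation}\label{refine}
F^{[0]}=F,\qquad F^{[i]}(x)=\bigcap_{z\in\M}\big(F^{[i-1]}(z)+\lambda_i\rho(x,z)B\big).
\end{equation}
Shvartsman \cite{S22} conjectured a stronger form of the finiteness principle. Given $\M$, $Y$ and $m$, there should be $\gamma,\lambda_1,\dots,\lambda_\nu\ge1$ such that $F^{[\nu]}$ is a $\gamma$-core of every $F$ satisfying $(H_{N(m,Y)})$. He proved this for $m=1$ and for $\dim Y=2$.

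\begin{theorem}\label{conj}
The conjecture is false for $Y=\ell_2^3$ and $m=3$, even for mappings that have a constant selection.
\end{theorem}

We do not determine the exponent in Theorem \ref{main}. Theorem \ref{limit} suggests that $\gamma(m)=O(m)$, and this remains open.

\subsection{Main ideas of our approach.}

As in \cite{FS17}, we construct a core and then choose a point in each of its values. There are three steps, each with polynomial loss. The first passes from $N(m,Y)$ points to a larger finite set.

\begin{theorem}\label{finite}
If $\M$ is a finite metric space and $F:\M\to\K_m(Y)$ satisfies $(H_{N(m,Y)})$, then $F$ has a $Cm^{3.2}\log(1+\#\M)$-Lipschitz selection.
\end{theorem}

The use of Helly's theorem on trees goes back to \cite{S02}. The new ingredient is an induction on binary trees whose loss does not depend on their depth. This settles ultrametric spaces, and the random embedding of \cite{FRT} then gives the general case.

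A \emph{$\lambda$-chain of length $k$} for $F$ is a sequence $\Gamma_0,\dots,\Gamma_k:\M\to\K_m(Y)$ with $\Gamma_0(x)\subset F(x)$ and
\[
\Gamma_{i+1}(x)\subset\Gamma_i(x')+\lambda\rho(x,x')B\qquad(x,x'\in\M,\ 0\le i<k).
\]
Taking $x'=x$ shows that the sets of a chain are nested.

\begin{theorem}\label{core}
If $\M$ is a finite metric space and $F:\M\to\K_m(Y)$ has a $\lambda$-chain of length $3m+3$, then $F$ has a $Cm^3\lambda$-core.
\end{theorem}

The proof follows the induction of \cite{FIL,FS17} on the number of directions in which the sets are large. We measure this by inscribed balls and patch by random partitions, so that the losses add instead of multiplying. The passage from trees to cores is the idea of \cite[Section 5]{FS17}. Kovalev \cite{Kov} recently used it to find sharp constants in a different problem, the extension of set-valued mappings.

\begin{theorem}\label{selector}
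For every Banach space $Y$ there is a map $S:\K_m(Y)\to Y$ with $S(K)\in K$ and $\|S(K)-S(K')\|\le Cm^A\dH(K,K')$.
\end{theorem}

Shvartsman \cite{S04} proved this with an unspecified constant depending on $m$, by an induction on dimension that multiplies the constant at each step. We instead show that a Lipschitz family of approximating ellipsoids yields a Lipschitz selection. Choosing the ellipsoids is itself a selection problem, and it can be confined to very small sets. Its best constant $L$ then satisfies an inequality $L\le\mathrm{poly}(m)+L/2$.

These three theorems are proved in Sections 2--4. Section 5 contains the lower bounds and Theorem \ref{limit}. Section 6 contains Theorem \ref{conj}.

\medskip
\emph{Standard facts.} We write $h_K$ for the support function of $K$. We use Helly's theorem and the following results (see \cite{AK,BL}).
\begin{itemize}
\item (John) An $n$-dimensional symmetric compact convex set $D$ satisfies $\El\subset D\subset\sqrt n\,\El$ for some centered ellipsoid $\El$.
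\item (Auerbach) Such a $D$ contains a basis of its span in which all points of $D$ have coordinates in $[-1,1]$.
\item (Kadets--Snobar) An $n$-dimensional subspace of a Banach space is the range of a projection of norm at most $\sqrt n$.
\item The Steiner point of a compact convex $K\subset\ell_2^n$ is $s(K)=\mathbb E\,h_K(g)g$, with $g$ a standard Gaussian vector. It lies in $K$, commutes with rigid motions, and does not depend on the ambient Euclidean space. It is $\sqrt n$-Lipschitz, because Cauchy--Schwarz gives
\begin{equation}\label{gauss}
|\mathbb E\,\phi(g)g|\le\sqrt n\quad\text{whenever }|\phi(\xi)|\le|\xi|\text{ for all }\xi .
\end{equation}
\end{itemize}

By Tychonoff's theorem, $F$ has a $\gamma$-Lipschitz selection if its restrictions to finite sets do. On a finite set, let $R$ be the diameter of the union of the values of $F$, and replace $\rho$ off the diagonal by $\min\{\rho,R\}+\ve$. This gives a metric and preserves $(H_N)$, and we may let $\ve\to0$ by compactness. So \emph{in Sections 2--5, $\M$ is a finite metric space.}

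\section{Finite metric spaces.}

\subsection{Two lemmas on trees.}

A \emph{tree problem} consists of a finite rooted tree, a set $F_v\in\K_m(Y)$ for each vertex $v$, and a number $l_{vw}\ge0$ for each edge. A \emph{solution} is a choice of points $g(v)\in F_v$ with $\|g(v)-g(w)\|\le l_{vw}$ on all edges. A subtree is \emph{thin} if it contains the root and each of its vertices has at most $m+1$ children in it.

\begin{lemma}\label{prune}
If every thin subtree has a solution, so does the whole tree.
\end{lemma}

\begin{proof}
Otherwise take a minimal subtree that contains the root and has no solution. Some vertex $v$ has at least $m+2$ children in it. For each component of the subtree with $v$ removed, the points of $F_v$ that extend to a solution on this component form a convex set. These sets have no common point, so by Helly's theorem at most $m+1$ of them already have none. Hence a branch below $v$ can be discarded, contrary to minimality.
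\end{proof}

Let $\Gamma(x,S)$ be the convex set of values at $x$ of the $1$-Lipschitz selections of $F$ on $S\cup\{x\}$.

Consider now a finite rooted tree in which each inner vertex $v$ has a left child $v'$ and a right child $v''$. Label each leaf $v$ by a point $x_v\in\M$, allowing repetitions, and put $x_v=x_{v'}$ at inner vertices. Let $\M_v$ be the set of labels in the subtree at $v$, and let $\Delta_v\ge\diam\M_v$. Set $t_v=0$ at leaves and
\[
t_v=t_{v'}+2t_{v''}+\Delta_v\quad\text{at inner vertices.}
\]

\begin{lemma}\label{binary}
If $F$ satisfies $(H_{2^\nu})$, there are points $g(v)\in F(x_v)$ such that $\|g(v)-g(w)\|\le2t_v$ whenever $w$ descends from $v$.
\end{lemma}

\begin{proof}
Put $K_v=F(x_v)$ at leaves and $K_v=K_{v'}\cap(K_{v''}+t_vB)$ at inner vertices. A point of $K_{\rm root}$ propagates down to a map $g$ with $g(v')=g(v)$ and $\|g(v'')-g(v)\|\le t_v$. This map has the required property, since $t_{v'}\le t_v$ and $t_{v''}\le t_v/2$. So it suffices to show that $K_{\rm root}\ne\emptyset$.

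For a finite family $(H_i)_{i\in I}$ of convex sets, write $H_J=\bigcap_{i\in J}H_i$ and $H_\emptyset=Y$. Call the family \emph{compatible with $v$} if $H_I\ne\emptyset$ and
\[
\Gamma(x,S)\cap H_J\ne\emptyset\quad\text{whenever } J\subset I,\ x\in S\subset\M_v,\ \#S\le2^{\nu-\#J}.
\]
We claim that then
\begin{equation}\label{claim}
K_v\cap\bigcap_{i\in I}(H_i+t_vB)\ne\emptyset .
\end{equation}
The empty family is compatible with the root by $(H_{2^\nu})$, so the claim proves the lemma.

If $v$ is a leaf, then $F(x_v)$ meets $H_J$ whenever $\#J\le\nu$. Helly's theorem gives (\ref{claim}). We apply it in the affine hull of $F(x_v)$ if $\nu=m+1$, and in $Y$, using $H_I\neq\emptyset$, if $\nu=\dim Y$.

Let $v$ be an inner vertex, and assume the claim for its children. Define
\[
H_0^+=K_{v''}+(\Delta_v+t_{v''})B,\qquad H_i^+=H_i+(\Delta_v+2t_{v''})B\quad(i\in I).
\]
If this enlarged family is compatible with $v'$, then the claim for $v'$ gives (\ref{claim}). The family has a common point, by the claim for $v''$ and $(H_i)_{i\in I}$. Subfamilies not containing $H_0^+$ inherit the required property.

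It remains to consider $H_0^+$ together with $(H_i^+)_{i\in J}$, where $J\subset I$, and a pair $x\in S\subset\M_{v'}$ with $\#S\le2^{\nu-\#J-1}$. Put $H_*=\Gamma(x,S)+\Delta_vB$. We check that $(H_i)_{i\in J}$ together with $H_*$ is compatible with $v''$.

These sets have a common point because $\Gamma(x,S)$ meets $H_J$. Again only subfamilies containing $H_*$ need attention. Let $J'\subset J$ and $x'\in S'\subset\M_{v''}$ with $\#S'\le2^{\nu-\#J'-1}$. Then $\#(S\cup S')\le2^{\nu-\#J'}$, so some $1$-Lipschitz selection $f$ on $S\cup S'$ has $f(x')\in H_{J'}$. Since $\|f(x')-f(x)\|\le\Delta_v$, also $f(x')\in H_*$. This proves compatibility with $v''$.

The claim for $v''$ now gives a point $y\in K_{v''}$ within $t_{v''}$ of $H_*$ and of each $H_i$, $i\in J$. Choose a point of $\Gamma(x,S)$ within $\Delta_v+t_{v''}$ of $y$. It lies in $H_0^+$ and in every $H_i^+$, $i\in J$, as required.
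\end{proof}

\subsection{Proof of Theorem \ref{finite}.}

Let $h=\lceil\log_2(m+2)\rceil$ and $k=2\cdot3^h$, so that $k^2\le Cm^{3.2}$. We first show that for any ultrametric $\sigma\ge\rho$ on $\M$ there is a selection that is $4k^2$-Lipschitz for $\sigma$.

Round the positive values of $\sigma$ up to integer powers of $k$. The balls of the new ultrametric form a tree with root $\M$ and with the singletons as leaves. Their diameters satisfy $\Delta_w\le\Delta_v/k$ when $w$ is a child of $v$. Choose $x_v\in v$, and consider the tree problem with $F_v=F(x_v)$ and $l_{vw}=k\Delta_v$ for children $w$ of $v$.

Given a thin subtree, construct binary trees $\mathcal B_v$ from the bottom up. If $v$ has $j\le m+1$ children in the subtree, take a binary tree of height at most $h$ with $j+1$ leaves, and give its inner vertices the number $\Delta_v$. Label its leftmost leaf by $x_v$, and replace the other leaves by the trees $\mathcal B_w$ of the children. The number $t(v)$ that Lemma \ref{binary} assigns to the root of $\mathcal B_v$ satisfies
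\[
t(v)\le3^h\max_wt(w)+\tfrac12\,3^h\Delta_v .
\]
By induction, $t(v)\le3^h\Delta_v=k\Delta_v/2$. So Lemma \ref{binary} solves the problem on the thin subtree, and Lemma \ref{prune} gives a solution $g$ on the whole tree. Put $f(x)=g(\{x\})$. If $v$ is the smallest ball containing $x$ and $y$, then summing a geometric series gives
\[
\|f(x)-f(y)\|\le4k\Delta_v\le4k^2\sigma(x,y).
\]

By \cite{FRT}, there is a random ultrametric $\sigma\ge\rho$ on $\M$, taking finitely many values, with $\mathbb E\,\sigma(x,y)\le C\log(1+\#\M)\rho(x,y)$ for all $x,y$. The average of the corresponding selections proves the theorem. \qed

\section{Chains and cores.}

\subsection{Trees of walks.}

The \emph{problem of walks} from $x$, of depth $k$ and with constant $\lambda$, is the following tree problem. Its vertices are the sequences $(x_0,\dots,x_j)$ in $\M$ with $x_0=x$ and $j\le k$. Such a vertex carries the set $F(x_j)$. It is joined to $(x_0,\dots,x_{j-1})$ by an edge with the number $\lambda\rho(x_{j-1},x_j)$.

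\begin{lemma}\label{walks}
If the problem of walks of depth $k$ with constant $\lambda$ is solvable from every point, then $F$ has a $\lambda$-chain of length $k$. If this holds for every $k$, then $F$ has a $\lambda$-core.
\end{lemma}

\begin{proof}
Take all $\lambda_i=\lambda$ in (\ref{refine}). By downward induction on $j$, a solution satisfies $g(x_0,\dots,x_j)\in F^{[k-j]}(x_j)$. So $F^{[0]},\dots,F^{[k]}$ have non-empty values, and they form a chain. If this holds for all $k$, then $\bigcap_kF^{[k]}(x)$ is non-empty and $\lambda$-Lipschitz by compactness.
\end{proof}

\subsection{The Main Lemma.}

Let $T$ be a finite tree with non-negative edge lengths and path pseudometric $\rho$. Let $\Gamma_0,\dots,\Gamma_k:T\to\K_m(Y)$ be a $1$-chain with $k=3m+3$. Put $p=\sqrt m$, and write $B_E=B\cap E$ for a subspace $E$.

\begin{mainlemma}\label{ML}
Let $0\le j\le m$. Suppose that $y_0+rB_E\subset\Gamma_{k-3j}(x_0)$, where $\dim E=j$ and $r>0$. Let $U$ be a subtree contained in the closed ball of radius $r/(4p)$ about $x_0$. Then $\Gamma_0$ has a selection $f$ on $U$ with $\|f-y_0\|\le10r$ and with Lipschitz constant at most
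\[
\gamma_j=10^4m^2(m+1-j).
\]
\end{mainlemma}

\begin{proof}
We use downward induction on $j$. We may assume $y_0=0$. Put $n=k-3j$, and let $\Pi$ be a projection onto $E$ with $\|\Pi\|\le p$.

\emph{Step 1: slices.} Let $x\in U$. Each point of $rB_E$ is within $r/(4p)$ of $\Gamma_{n-1}(x)$. Hence $rB_E\subset\Pi(\Gamma_{n-1}(x)\cap2rB)+\frac r4B_E$. Comparing support functions, we get
\begin{equation}\label{onto}
\tfrac r2B_E\subset\Pi\big(\Gamma_{n-1}(x)\cap2rB\big).
\end{equation}
So the sets
\[
\Sigma_i(x)=\Gamma_{n-i}(x)\cap\ker\Pi\cap(i+1)rB,\qquad i=1,2,3,
\]
are non-empty, and they increase with $i$. With $L=13p$ we have
\begin{equation}\label{slices}
\Sigma_i(x)\subset\Sigma_{i+1}(x')+L\rho(x,x')B\qquad(x,x'\in U,\ i=1,2).
\end{equation}
Indeed, let $y\in\Sigma_i(x)$ and $\delta=\rho(x,x')$. Choose $y'\in\Gamma_{n-i-1}(x')$ within $\delta$ of $y$. Then $\|y'\|\le(i+2)r$ and $\|\Pi y'\|\le p\delta$. By (\ref{onto}) there are $w\in\Gamma_{n-1}(x')\cap2rB$ and $0\le\theta\le2p\delta/r$ with $\Pi((1-\theta)y'+\theta w)=0$. This convex combination lies in $\Sigma_{i+1}(x')$, within $6r\theta\le12p\delta$ of $y'$.

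Choose $b(x)\in\Sigma_1(x)$ and put
\[
a(x)=\max_{z\in U}\big(\diam\Sigma_2(z)-2L\rho(x,z)\big).
\]
This function is $2L$-Lipschitz. By (\ref{slices}),
\begin{gather}
\diam\Sigma_2(x)\le a(x)\le\diam\Sigma_3(x)\le8r,\notag\\
\|b(x)-b(x')\|\le a(x)+L\rho(x,x').\label{bb}
\end{gather}

\emph{Step 2: a ball of higher dimension.} Suppose that $a=a(x)>0$, and write $b=b(x)$. Choose $u_0$ with $\|u_0\|=a/2$ and $b+u_0\in\Sigma_3(x)$. Let $e_1,\dots,e_j$ be an Auerbach basis for $B_E$. By (\ref{onto}), choose $w_i\in\Gamma_{n-1}(x)\cap2rB$ with $\Pi w_i=\frac r2e_i$, and put $u_i=\frac a{8r}(w_i-b)$. Then $\|u_i\|\le a/2$ and $\Pi u_i=\frac a{16}e_i$. All the points $b,b+u_0,\dots,b+u_j$ lie in $\Gamma_{n-3}(x)$.

For $u=\sum_{i=0}^jt_iu_i$, applying $\Pi$ and then the triangle inequality gives
\[
|t_i|\le16p\|u\|/a\quad(i\ge1),\qquad|t_0|\le18mp\|u\|/a .
\]
Thus $E'=\spn\{u_0,\dots,u_j\}$ has dimension $j+1$, and
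\[
y'+r'B_{E'}\subset\Gamma_{n-3}(x),\quad\text{where}\quad y'=b+\frac{u_0}4+\frac1{4m}\sum_{i=1}^ju_i,\quad r'=\frac a{72mp}.
\]
If $j=m$ this is impossible, so in that case $a\equiv0$; we put $\gamma_{m+1}=0$. If $j<m$, the induction hypothesis applies. On every subtree within distance $a/(288m^2)$ of $x$ it gives a $\gamma_{j+1}$-Lipschitz selection. That selection stays within $10r'+a/4\le a$ of $b(x)$.

\emph{Step 3: patching.} The function $s=a/(1000m^2)$ is $\frac12$-Lipschitz. Give an edge $xx'$ of $U$ the weight
\[
\omega=\min\big\{1,\ \rho(x,x')/\min\{s(x),s(x')\}\big\},
\]
with $\omega=1$ if the denominator vanishes. Choose a root of $U$, and let $H(x)$ be the total weight of the path from the root to $x$. Take $\tau$ uniform in $[0,1)$ and delete the edges along which $\lfloor H+\tau\rfloor$ changes. An edge is deleted with probability $\omega$.

Let $V$ be one of the remaining components, with top vertex $z$. The path from $z$ to any $x\in V$ has weight less than $1$. Hence $\rho(z,x)\le s(z)+\frac12\rho(z,x)$, that is, $\rho(z,x)\le a(z)/(500m^2)$. If $a(z)=0$, then $V=\{z\}$, and we put $f_\tau(z)=b(z)$. Otherwise let $f_\tau$ on $V$ be the selection given by Step 2 at $z$. In both cases $\|f_\tau\|\le10r$, and (\ref{bb}) gives
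\[
\|f_\tau(x)-b(x)\|\le3a(z)\le4a(x)\qquad(x\in V).
\]

Consider an edge $xx'$ of length $\delta$ with $a(x)\le a(x')$. If it is kept, $f_\tau$ changes along it by at most $\gamma_{j+1}\delta$. If it is deleted, the change is at most $9a(x)+9L\delta$. Since $\omega a(x)\le1000m^2\delta$, the selection $f=\mathbb Ef_\tau$ has Lipschitz constant at most $\gamma_{j+1}+9000m^2+9L\le\gamma_j$.
\end{proof}

\subsection{Existence of cores.}

\begin{proof}[Proof of Theorem \ref{core}]
We may assume $\lambda=1$. The chain pulls back to a $1$-chain on every tree of walks, with edge lengths $\rho(x_{j-1},x_j)$. Apply the Main Lemma with $j=0$ and with $r$ so large that $U$ can be the whole tree. This solves every problem of walks with constant $\gamma_0\le Cm^3$. Now use Lemma \ref{walks}.
\end{proof}

\begin{proposition}\label{corefp}
If $F$ satisfies $(H_{N(m,Y)})$, then it has a $Cm^{7.2}\log(m+1)$-core.
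\end{proposition}

\begin{proof}
A thin subtree of a tree of walks of depth $3m+3$ visits at most $(m+2)^{3m+3}$ points. By Theorem \ref{finite}, the problem of walks on it is solvable with constant $\lambda=Cm^{4.2}\log(m+1)$. Lemmas \ref{prune} and \ref{walks} give a $\lambda$-chain of length $3m+3$, and Theorem \ref{core} applies.
\end{proof}

\section{A Steiner-type point with a polynomial constant.}

In this section $Z$ is any Banach space. The letter $P$ denotes a quantity between $1$ and $Cn^A$, with $C$ and $A$ absolute, which may change from one occurrence to the next. In particular, $P$ never depends on the parameters $\ve$ and $\Lambda$ below. Ellipsoids are centered at $0$ and may be degenerate.

\subsection{Shrinking a Lipschitz family.}

\begin{lemma}\label{small}
Let $K:\M\to\K_n(Z)$ be $1$-Lipschitz, let $D=K-K$, and let $0<\ve\le1$. There are points $p(x)\in K(x)$ and a $P\ve^{-2}$-Lipschitz mapping $G:\M\to\K_n(Z)$ such that $G(x)\subset p(x)+\ve D(x)$.
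\end{lemma}

\begin{proof}
We take $p(x)$ to be the minimizer of a convex function that is uniformly convex at each scale of $K(x)$.

Fix $x$ and put $E(x)=\spn D(x)$. Diagonalize simultaneously the John ellipsoids of $B\cap E(x)$ and $D(x)$. This gives a basis $(e_j)$ of $E(x)$, coordinate functionals $e_j^*$ extended to $Z$, and numbers $\alpha_1\ge\alpha_2\ge\dots>0$ with
\[
\|e_j\|\le1,\quad\|e_j^*\|\le\sqrt n,\quad\alpha_je_j\in D(x),\quad h_{D(x)}(e_j^*)\le\sqrt n\,\alpha_j .
\]
For $1\le j\le n$ consider the Kolmogorov width
\[
r_j(x)=\inf_{\dim V<j}\ \max_{v\in D(x)}\operatorname{dist}(v,V),
\]
the infimum being over linear subspaces of $Z$. It is $2$-Lipschitz in $x$, and
\[
\alpha_j/n\le r_j(x)\le\sqrt n\,\alpha_j\qquad(j\le\dim E(x)).
\]
For the upper bound take $V=\spn\{e_1,\dots,e_{j-1}\}$. For the lower bound, choose $\xi=\sum_{i\le j}c_ie_i^*$ vanishing on $V$, with $\sum c_i^2=1$. Then $\|\xi\|\le n$ and $h_{D(x)}(\xi)\ge\alpha_j$.

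For $z\in\M$ and $j\le n$ put
\[
C_{z,j}=\{\xi\in Z^*:\|\xi\|\le1,\ h_{D(z)}(\xi)\le r_j(z)\}.
\]
Auerbach's lemma, applied to the restrictions of these functionals to $E(z)$, gives $\xi_1,\dots,\xi_n\in C_{z,j}$ such that
\begin{equation}\label{cover}
|\xi(v)|\le\sum_i|\xi_i(v)|\qquad(\xi\in C_{z,j},\ v\in E(z)).
\end{equation}
Let $R_{z,j}=(\xi_1,\dots,\xi_n):Z\to\ell_2^n$. Choose $b_z\in K(z)$ and a parameter $\Lambda\ge16\sqrt n$, and define
\begin{gather*}
\psi_{z,j}(y)=\big(r_j(z)^2+|R_{z,j}(y-b_z)|^2\big)^{1/2},\\
\Phi_j(x,y)=\max_{z\in\M}\big(\psi_{z,j}(y)-\Lambda\rho(x,z)\big),\qquad\Phi=\sum_{j=1}^n\Phi_j .
\end{gather*}
Each $\Phi_j$ is convex in $y$ and $\Lambda$-Lipschitz in each variable. Let $p(x)$ minimize $\Phi(x,\cdot)$ on $K(x)$. The minimum value is $2n\Lambda$-Lipschitz in $x$.

For $y\in K(x)$ we have
\begin{equation}\label{Rbound}
|R_{z,j}(y-b_z)|\le\sqrt n\,(r_j(z)+\rho(x,z)).
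\end{equation}
If $z$ attains the maximum in $\Phi_j(x,y)$, then
\[
\Lambda\rho(x,z)\le\psi_{z,j}(y)\le2\sqrt n\,r_j(x)+5\sqrt n\,\rho(x,z).
\]
Consequently
\begin{equation}\label{near}
\rho(x,z)\le4\sqrt n\,r_j(x)/\Lambda\le\tfrac14r_j(x),\qquad\tfrac12r_j(x)\le r_j(z)\le\tfrac32r_j(x).
\end{equation}

Now let $\delta=\rho(x,x')$. Choose $y\in K(x)$ within $\delta$ of $p(x')$, and put $v=y-p(x)$ and $y_*=(y+p(x))/2$. Then $\Phi(x,y)\le\Phi(x,p(x))+4n\Lambda\delta$. Since $p(x)$ is a minimizer and all $\Phi_j$ are convex, for each $j$
\[
\tfrac12\Phi_j(x,y)+\tfrac12\Phi_j(x,p(x))-\Phi_j(x,y_*)\le2n\Lambda\delta .
\]
Fix $j\le\dim E(x)$, and let $z$ attain the maximum in $\Phi_j(x,y_*)$. The same inequality then holds for $\psi_{z,j}$. The Hessian of $u\mapsto(r^2+|u|^2)^{1/2}$ is at least $r^2(r^2+|u|^2)^{-3/2}I$. Together with (\ref{Rbound}) and (\ref{near}), this gives
\[
|R_{z,j}v|^2\le P\Lambda\delta\,r_j(x).
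\]

By (\ref{near}), $e_j^*\in P\,C_{z,j}$. Also, $v\in D(x)$ is within $2\rho(x,z)$ of $D(z)$. So (\ref{cover}) yields
\[
|e_j^*(v)|\le P\big(|R_{z,j}v|+\rho(x,z)\big)\le P\big(\sqrt{\Lambda\delta\alpha_j}+\alpha_j/\Lambda\big)\le P\big(\alpha_j/\Lambda+\Lambda^2\delta\big).
\]
Expanding $v$ in the basis $(e_j)$, we conclude that
\[
p(x')-p(x)\in P\Lambda^{-1}D(x)+P\Lambda^2\rho(x,x')B .
\]
Put $k=3n+3$, and choose $\Lambda$ of size $P/\ve$ so that the coefficient of $D(x)$ is at most $\ve/k$. Then $\Gamma_i(x)=p(x)+(1-i/k)\ve D(x)$, $0\le i\le k$, is a $P\ve^{-2}$-chain. Theorem \ref{core} finishes the proof.
\end{proof}

\subsection{Families of ellipsoids.}

Let $D:\M\to\K_n(Z)$ be $1$-Lipschitz with $D(x)=-D(x)$. Write $h_x=h_{D(x)}$ and $E(x)=\spn D(x)$. Let $W$ be the space of bounded functions on the unit ball of $Z^*$, with the supremum norm. Let $V(x)\subset W$ consist of the functions $q/h_x$, where $q(\xi)$ is a quadratic form in $\xi|_{E(x)}$ and $0/0=0$. This is a linear space of dimension at most $n^2$.

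\begin{lemma}\label{forms}
There is $R\le P$ such that for every $0<\ve\le1$ there is a $P\ve^{-2}$-Lipschitz mapping $\G:\M\to\K_{n^2}(W)$ with $\G(x)\subset V(x)$ and
\begin{equation}\label{G}
\tfrac12h_x\le u\le Rh_x,\qquad|u-u'|\le\ve h_x\qquad(u,u'\in\G(x)).
\end{equation}
\end{lemma}

\begin{proof}
Put $k=3n^2+3$, $N_0=2n(k+1)$ and $R_0=4n^2N_0^2$. We solve the problems of walks of depth $k$ for
\[
\mathcal F(x)=\{u\in V(x):h_x\le u\le R_0h_x\}.
\]
Let $x_0,x_1,\dots$ be a walk, and write $\delta_i=\rho(x_{i-1},x_i)$ and $D_i=D(x_i)$. Every choice made at step $j$ will depend only on $x_0,\dots,x_j$.

At step $i$ choose an Auerbach basis for $D_i$. At each later step $j$, move each of its vectors to a nearest point of $D_j$. This defines linear maps $\Theta_{ij}:E(x_i)\to E(x_j)$ for $i\le j$, with $\Theta_{ii}=I$ and
\[
\Theta_{ij}y\in nD_j,\qquad\|\Theta_{i,j+1}y-\Theta_{ij}y\|\le n\delta_{j+1}\qquad(y\in D_i).
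\]
Put $\Theta_{-1,j}=0$. At step $i$ also choose an Auerbach basis $(y_a,y_a')$, of at most $2n$ elements, for the set
\[
Q_i=\{(y,y')\in D_i\times D_{i-1}:\|y-y'\|\le\delta_i\},\qquad Q_0=D_0\times\{0\}.
\]
Define $w^j_{i,a}=\Theta_{ij}y_a-\Theta_{i-1,j}y_a'$ for $j\ge i$, and $w^j_{i,a}=0$ for $j<i$. There are at most $N_0$ pairs $(i,a)$, and
\begin{equation}\label{w}
w^j_{i,a}\in2nD_j,\qquad\|w^j_{i,a}-w^{j-1}_{i,a}\|\le2n\delta_j .
\end{equation}
The second estimate also holds for $j=i\ge1$, where $w^i_{i,a}=y_a-\Theta_{i-1,i}y'_a$.

Any $y\in D_j$ can be traced back to points $z_j=y,z_{j-1},\dots,z_0,z_{-1}=0$ with $(z_i,z_{i-1})\in Q_i$. Then
\[
y=\sum_{i=0}^j\big(\Theta_{ij}z_i-\Theta_{i-1,j}z_{i-1}\big).
\]
So $y$ is a combination of the vectors $w^j_{i,a}$ with coefficients in $[-1,1]$. By this, Cauchy--Schwarz and (\ref{w}), the function
\[
g(x_0,\dots,x_j)(\xi)=N_0\sum_{i,a}\xi(w^j_{i,a})^2\big/h_{x_j}(\xi)
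\]
belongs to $\mathcal F(x_j)$. The function $(s,t)\mapsto s^2/t$ is $P$-Lipschitz on the convex cone $|s|\le2nt$. Hence (\ref{w}) shows that $g$ changes by at most $P\delta_j$ at step $j$.

By Lemma \ref{walks} and Theorem \ref{core}, $\mathcal F$ has a $P$-core. Apply Lemma \ref{small} to this core, with $\ve/(2R_0)$ in place of $\ve$. Each $u\in\G(x)$ then satisfies $|u-p(x)|\le\ve h_x/2$ with $p(x)\in\mathcal F(x)$. This gives (\ref{G}) with $R=R_0+1$.
\end{proof}

For $u\in\G(x)$, let $\El(x,u)\subset E(x)$ be the ellipsoid with support function $\sqrt{uh_x}$. The function $\sqrt{st}$ is $P$-Lipschitz on the cone $t/2\le s\le Rt$. Therefore
\begin{equation}\label{ell}
\begin{gathered}
2^{-1/2}D(x)\subset\El(x,u)\subset R^{1/2}D(x),\\
\dH\big(\El(x,u),\El(x',u')\big)\le P\big(\|u-u'\|+\rho(x,x')\big).
\end{gathered}
\end{equation}

We need some matrix estimates. A bound like (a) was first proved by Goffin and Hoffman \cite{GH}.

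\begin{lemma}\label{matrix}
Let $T,T'$ be positive semidefinite operators on $\ell_2^n$.
\begin{itemize}
\item[(a)] If $\big||T\xi|-|T'\xi|\big|\le\delta|\xi|$ for all $\xi$, then $\|T-T'\|_{HS}\le3n\delta$.
\item[(b)] If $\big||T'\xi|^2-|T\xi|^2\big|\le\ve|T\xi|^2$ for all $\xi$, with $\ve\le\frac12$, then $|(T'-T)\xi|\le2n\ve|T\xi|$.
\item[(c)] Let $A,A':\ell_2^{2n}\to Z$ have rank at most $n$, and let the images of the unit ball be at Hausdorff distance $\delta$. Then $\|A-A'U\|\le P\delta$ for some orthogonal $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ and $\eta$ run through orthonormal eigenbases of $T$ and $T'$, with eigenvalues $\alpha$ and $\beta$. Put $X=\ip{(T-T')\xi,\eta}$. Then $|X|\le\alpha+\beta$, and $(\alpha+\beta)X=\ip{(T^2-T'^2)\xi,\eta}$.

(a) For every $v$ we have $|\ip{(T^2-T'^2)v,v}|\le\delta|v|(|Tv|+|T'v|)$. Polarization gives $(\alpha+\beta)|X|\le2\delta(\alpha+\beta+\delta)$. Hence $|X|\le3\delta$.

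(b) The two operators have the same kernel, so we may assume they are invertible. Now $(\alpha+\beta)|X|\le\ve|T\xi||T\eta|\le2\ve\alpha\beta$. Thus all entries $X/\alpha$ of $(T-T')T^{-1}$ are at most $2\ve$ in absolute value.

(c) By John's theorem we may identify the sum of the two ranges with a subspace of $\ell_2^{2n}$, at the cost of a factor $P$. Write $A=TU_1$ and $A'=T'U_2$, with $T,T'$ positive semidefinite and $U_1,U_2$ orthogonal. Apply (a) and take $U=U_2^{-1}U_1$.
\end{proof}

\begin{lemma}\label{euclid}
To every compact convex set $Q=-Q\subset\ell_2^n$ one can assign a positive semidefinite operator $T(Q)$ so that
\[
h_Q(\xi)\le|T(Q)\xi|\le Ph_Q(\xi),\qquad\|T(Q)-T(Q')\|\le P\dH(Q,Q'),
\]
and $T(UQ)=UT(Q)U^{-1}$ for orthogonal $U$.
\end{lemma}

\begin{proof}
First let $\M$ be a finite family of such sets, with the Hausdorff metric, and let $D(Q)=Q$. Take $\G$ from Lemma \ref{forms} with $\ve=1/(8n)$. For $u\in\G(Q)$, let $T_u$ be the positive semidefinite operator that maps the unit ball onto $\El(Q,u)$.

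By (\ref{ell}) and Lemma \ref{matrix}(a), the convex hull of $\{T_u:u\in\G(Q)\}$ is $P$-Lipschitz in $Q$ for the Hilbert--Schmidt norm. Fix $u_0\in\G(Q)$. By (\ref{G}) and Lemma \ref{matrix}(b), every $T_u$ satisfies $|(T_u-T_{u_0})\xi|\le\frac12|T_{u_0}\xi|$, and so does every element of the convex hull. Three times the Steiner point of the convex hull therefore has the first two properties. By Tychonoff's theorem they can be achieved for all $Q$ at once.

Finally, replace $T(Q)$ by $\big(\int U^{-1}T(UQ)^2U\,dU\big)^{1/2}$, where $dU$ is Haar measure on the orthogonal group. The new map is equivariant and keeps the first property. It keeps the second by Minkowski's inequality and Lemma \ref{matrix}(a).
\end{proof}

\subsection{Selections from ellipsoids.}

\begin{lemma}\label{select}
Let $G,\El:\M\to\K_n(Z)$ be $1$-Lipschitz. Suppose that each $\El(x)$ is an ellipsoid containing $G(x)-G(x)$. Then $G$ has a $P$-Lipschitz selection.
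\end{lemma}

\begin{proof}
Fix $x$, and choose $A:\ell_2^{2n}\to Z$ mapping the unit ball onto $\El(x)$. Let $Q$ be the image of the unit ball of $Z^*$ under $A^*$, so that $h_Q(v)=\|Av\|$. Put $T=T(Q)$. Then $\|Av\|\le|Tv|\le P\|Av\|$. Hence the relation $JA=T$ defines an injective linear map $J:\spn\El(x)\to\ell_2^{2n}$. Choose $b\in G(x)$ and put
\[
f(x)=b+J^{-1}s\big(J(G(x)-b)\big)\in G(x).
\]
This point does not depend on $b$. It is also unchanged when $A$ is replaced by $AU$ with $U$ orthogonal, since $J$ is then replaced by $U^{-1}J$.

Let $\delta=\rho(x,x')$, and mark the objects belonging to $x'$ by primes. By Lemma \ref{matrix}(c) we may assume $\|A-A'\|\le P\delta$, and then $\|T-T'\|\le P\delta$. We may also assume $\|b-b'\|\le\delta$. Let $y=Av\in\El(x)$ and $y'=A'v'\in\El(x')$, with $|v|,|v'|\le1$. Up to errors of norm $P\delta$, the vectors $y-y'$ and $Jy-J'y'$ equal $A(v-v')$ and $T(v-v')$. Thus
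\[
|Jy-J'y'|\le P(\|y-y'\|+\delta),\qquad\|y-y'\|\le|Jy-J'y'|+P\delta .
\]
By the first inequality, $J(G(x)-b)$ and $J'(G(x')-b')$ are within $P\delta$ of each other, and hence so are their Steiner points. The second inequality then gives $\|f(x)-f(x')\|\le P\delta$.
\end{proof}

\subsection{The final step.}

\begin{proof}[Proof of Theorem \ref{selector}]
By Tychonoff's theorem it suffices to find a $P$-Lipschitz selection of a $1$-Lipschitz mapping $K:\M\to\K_n(Z)$ on a finite metric space. Put $D=\frac12(K-K)$, and take $\G$ from Lemma \ref{forms}, with $\ve$ to be chosen.

Let $L$ be the least Lipschitz constant of a selection of $\G$. It is finite because $\M$ is finite, and it is attained by some selection $u$. By (\ref{ell}), the mapping $\El(x)=\El(x,u(x))$ is $P(L+1)$-Lipschitz. Choose $A_x:\ell_2^{2n}\to Z$ mapping the unit ball onto $\El(x)$. Then $2^{-1/2}h_x(\xi)\le|A_x^*\xi|\le R^{1/2}h_x(\xi)$. The set
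\[
\widehat\El(x)=\Big\{\xi\mapsto\frac{\ip{SA_x^*\xi,A_x^*\xi}}{h_x(\xi)}\ :\ S=S^*,\ \|S\|_{HS}\le1\Big\}
\]
is an ellipsoid in $V(x)$, and it does not change when $A_x$ is replaced by $A_xU$. The function $(a,t)\mapsto\ip{Sa,a}/t$ is $P$-Lipschitz on the convex cone $|a|\le R^{1/2}t$. Hence, by Lemma \ref{matrix}(c), $\widehat\El$ is $P(L+1)$-Lipschitz.

Let $w\in\G(x)-\G(x)$. We can write $wh_x=\ip{SA_x^*\xi,A_x^*\xi}$ with $S$ symmetric and supported on the range of $A_x^*$. By (\ref{G}), $|wh_x|\le\ve h_x^2\le2\ve|A_x^*\xi|^2$, so $\|S\|\le2\ve$. Therefore
\[
\G(x)-\G(x)\subset2n\ve\,\widehat\El(x).
\]
Apply Lemma \ref{select} in $W$, in dimension $n^2$, to $\G$ and $2n\ve\widehat\El$, after rescaling the metric. By the minimality of $L$,
\[
L\le P_0\big(\ve^{-2}+\ve(L+1)\big),
\]
where $P_0$ is polynomially bounded in $n$ and does not depend on $\ve$. The choice $\ve=1/(2P_0)$ gives $L\le8P_0^3+1$.

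Thus $\El$ is $P$-Lipschitz. Since $K-K\subset3\El$, a second application of Lemma \ref{select} gives a $P$-Lipschitz selection of $K$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Compose the core from Proposition \ref{corefp} with the map of Theorem \ref{selector}. In a Hilbert space use the Steiner point instead. It is $\sqrt{2m+2}$-Lipschitz on $\K_m(Y)$, because any two such sets lie in a subspace of dimension at most $2m+2$. The resulting constant is $Cm^{7.7}\log(m+1)\le C'm^8$.
\end{proof}

\section{The optimal constant for large finiteness numbers.}

\subsection{The lower bound.}

\begin{proposition}\label{lower}
Let $1\le p<\infty$, $d\ge2$, $N\ge1$ and $\ve>0$. There are a finite set $\M\subset\R$ and a mapping $F:\M\to\K_{d-1}(\ell_p^d)$ with the following properties. On every set of at most $N$ points $F$ has a $(1+\ve)$-Lipschitz selection. Every selection on $\M$ has Lipschitz constant at least $d^{1/p}$.
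\end{proposition}

\begin{proof}
Let $q$ be a large integer, $h_i=q^{i-1}$, and $\M=\{0,1,\dots,h_d\}$. Put $F(x)=\prod_{i=1}^dF_i(x)$, where
\[
F_i(x)=\begin{cases}\{0\}&\text{if $x/h_i$ is an even integer},\\ \{h_i\}&\text{if $x/h_i$ is an odd integer},\\ [0,h_i]&\text{otherwise}.\end{cases}
\]
The first factor is always a point, so $\dim F(x)\le d-1$. Each coordinate of a selection has total variation at least $h_d$ on $\M$. So some step of length $1$ has an increment of $\ell_1$-norm at least $d$, and hence of $\ell_p$-norm at least $d^{1/p}$.

Let $\#S\le N$. Whenever the values of the $i$-th coordinate prescribed at two consecutive points of $S\cap h_i\mathbb Z$ differ, choose an interval of length $h_i$ between these points. Let $I_i$ be the union of these intervals, of which there are at most $N$. In each of them, the part not covered by $I_1\cup\dots\cup I_{i-1}$ has measure at least $h_i(1-N/(q-1))$. Let the $i$-th coordinate make its required change on that part, at constant speed, and keep it constant elsewhere. Only one coordinate moves at a time, with speed at most $(1-N/(q-1))^{-1}$. This is at most $1+\ve$ for large $q$.
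\end{proof}

Rescale the metric by $1+\ve$ and let $\ve\to0$. This gives $\gamma_N(\ell_p^d)\ge d^{1/p}$ for all $N$; the case $d=1$ is trivial. Taking $p=1$ and $d=m+1$ gives $\gamma(m)\ge m+1$, which completes the proof of Theorem \ref{main}.

\subsection{Approximate cores in Euclidean space.}

\begin{proposition}\label{approx}
Given $d\ge0$, $L\ge1$ and $\eta>0$, there is $\zeta>0$ with the following property. Let $K,D:\M\to\K_d(\ell_2^d)$ be $L$-Lipschitz, with $D=-D$ and $K-K\subset D$. Suppose that
\begin{equation}\label{almost}
K(x)\subset K(x')+\zeta D(x')+\rho(x,x')B\qquad(x,x'\in\M).
\end{equation}
Then $K+\eta D$ has a $(\sqrt d+\eta)$-Lipschitz selection.
\end{proposition}

\begin{proof}
We use induction on $d$; the case $d=0$ is trivial. In this proof $C$ depends only on $d$ and $L$. We use small parameters $\beta$, $t$ and $\zeta$. Each is chosen small in terms of $d,L,\eta$ and the preceding ones. In particular $\zeta\le t^{10}$.

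Lemma \ref{euclid} gives a $C$-Lipschitz family $T(x)$ of positive semidefinite operators with $D(x)\subset T(x)B\subset CD(x)$. Let $a_1(x)\ge\dots\ge a_d(x)$ be their eigenvalues, which are $C$-Lipschitz, and put $a_{d+1}=0$. Write $\sigma(x)=s(K(x))$. By (\ref{gauss}) and (\ref{almost}),
\begin{equation}\label{coarse}
|\sigma(x)-\sigma(x')|\le\sqrt d\,\big(\rho(x,x')+\zeta\max\{a_1(x),a_1(x')\}\big).
\end{equation}
The sets
\[
U_j=\{x:a_1>0,\ a_j\ge ta_1,\ a_{j+1}\le t^{10}a_1\},\qquad1\le j\le d,
\]
are disjoint. For $x\in U_j$, let $\Pi_x$ be the spectral projection of $T(x)$ for its $j$ largest eigenvalues.

\emph{Step 1: a local selection.} Fix an orthogonal projection $\Pi$ of rank $j$, with range $E$, and put $\Pi^\perp=I-\Pi$. We work on
\[
U_\Pi=\{x\in U_j:\|\Pi_x-\Pi\|\le t^5\}.
\]
At each point of this set the following hold.
\begin{itemize}
\item[(i)] Every $v\in E$ equals $\Pi w$ for some $w\in\frac{C|v|}{ta_1}D$ with $|\Pi^\perp w|\le2t^5|v|$.
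\item[(ii)] Every $w\in5D$ satisfies $|\Pi^\perp w|\le Ct^{10}a_1+2t^5|\Pi w|$.
\end{itemize}
For (i), take $w$ in the range of $\Pi_x$. For (ii), use $|\Pi^\perp w|\le|(I-\Pi_x)w|+t^5|w|$.

Put $h(x,\xi)=\max_{z\in\M}(h_{K(z)}(\xi)-\rho(x,z)|\xi|)$. This is $|\xi|$-Lipschitz in $x$. By (\ref{almost}), it differs from $h_{K(x)}(\xi)$ by at most $\zeta a_1(x)|\xi|$. Let $f_1(x)=\mathbb E\,h(x,g)g$, where $g$ is a standard Gaussian vector in $E$. By (\ref{gauss}), $f_1$ is $\sqrt j$-Lipschitz and
\begin{equation}\label{f1}
|f_1-s(\Pi K)|\le\sqrt d\,\zeta a_1 .
\end{equation}
By (i), there is $c(x)\in E^\perp$ with $f_1+c\in K+\frac\beta2D$. Define
\[
K'(x)=\{y\in E^\perp:f_1(x)+y\in K(x)+\beta D(x)\},\qquad D'(x)=(3D(x))\cap E^\perp .
\]
Then $K'-K'\subset D'$, and $D'\subset Ct^{10}a_1B$ by (ii). Moreover, for $y\in E^\perp$ and $\mu\ge0$,
\begin{equation}\label{shrink}
f_1+y\in K+(\beta+\mu)D\quad\Longrightarrow\quad y\in K'+\frac{2\mu}\beta D'.
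\end{equation}
Indeed, with $\theta=\mu/(\mu+\beta/2)$ we have $(1-\theta)y+\theta c\in K'$ and $\theta(y-c)\in(5\mu/\beta)D$.

Let $x,x'\in U_\Pi$, $\delta=\rho(x,x')$ and $y\in K'(x)$. Let $(\zeta_0,\kappa)$ be either $(\zeta,1)$ or $(0,L)$. In both cases some $w\in K(x')+(\beta+\zeta_0)D(x')$ lies within $(\kappa+\beta L)\delta$ of $f_1(x)+y$. Then $|f_1(x')-\Pi w|\le C\delta$. Correct this discrepancy by adding to $w$ the vector given by (i), and then apply (\ref{shrink}) with $\mu=\zeta_0+C\delta/(ta_1(x'))$. We obtain
\[
K'(x)\subset K'(x')+\frac{2\zeta_0}\beta D'(x')+\Big(\kappa+\beta L+\frac{Ct^5}\beta\Big)\delta B .
\]
For small $t$ the last coefficient is at most $(\kappa+2\beta L)\delta$. In particular $K'$ is $4L$-Lipschitz. The same correction, followed by a dilation in place of (\ref{shrink}), shows that $D\cap E^\perp$ is $(L+Ct^5)$-Lipschitz. So $D'$ is $4L$-Lipschitz too.

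Apply the induction hypothesis in $E^\perp$, with the metric $(1+2\beta L)\rho$ and with $4L,\beta$ in place of $L,\eta$. It gives a $(\sqrt{d-j}+C\beta)$-Lipschitz selection $f_2$ of $K'+\beta D'$. By orthogonality, $f_\Pi=f_1+f_2$ is a $(\sqrt d+C\beta)$-Lipschitz selection of $K+4\beta D$ on $U_\Pi$.

\emph{Step 2: the local selections are close to $\sigma$.} We claim that
\begin{equation}\label{close}
|f_\Pi-\sigma|\le Ct^{10}a_1\quad\text{on }U_\Pi .
\end{equation}
Fix $x$ and translate so that $0\in K\subset D$. Then $\dH(K,\Pi_xK)\le t^{10}a_1$. On the range of $\Pi_x$, the singular values of $\Pi$ lie between $(1-t^{10})^{1/2}$ and $1$. So on this subspace $\Pi$ is within $t^{10}$ of an isometry onto $E$. The Steiner point commutes with isometries, and therefore $|s(\Pi K)-\Pi s(K)|\le Ct^{10}a_1$. With (\ref{f1}), this bounds $|\Pi(f_\Pi-\sigma)|$ by $Ct^{10}a_1$. Since $f_\Pi-\sigma\in5D$, (ii) gives (\ref{close}).

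\emph{Step 3: patching.} On the projections of each rank choose a finite partition of unity $(\varphi_\Pi)$, with $\varphi_\Pi$ supported in the $t^5$-ball about $\Pi$, such that
\[
\sum_\Pi|\varphi_\Pi(Q)-\varphi_\Pi(Q')|\le Ct^{-5}\|Q-Q'\| .
\]
Normalized tent functions centered at a maximal $t^5/2$-separated set will do. Put $\bar f(x)=\sum_\Pi\varphi_\Pi(\Pi_x)f_\Pi(x)$ on $\bigcup U_j$, and $\bar f=\sigma$ where $a_1=0$. Then $\bar f$ satisfies (\ref{close}). We show that it is $(\sqrt d+C\beta)$-Lipschitz on its domain.

Let $\delta=\rho(x,x')$ and $a=a_1(x)\ge a_1(x')$. If $\delta\ge t^8a$, then (\ref{coarse}) and (\ref{close}) give $|\bar f(x)-\bar f(x')|\le(\sqrt d+Ct^2)\delta$.

If $\delta<t^8a$, the eigenvalues at $x$ and $x'$ differ by at most $Ct^8a$, so both points lie in the same $U_j$. The Davis--Kahan inequality \cite[Chapter VII]{Bh} gives $\|\Pi_x-\Pi_{x'}\|\le C\delta/(ta)$. Hence $\bar f(x)-\bar f(x')$ is an average of differences $f_\Pi(x)-f_{\Pi'}(x')$ in which the terms with $\Pi\ne\Pi'$ have total weight at most $C\delta/(t^6a)$. By (\ref{coarse}) and (\ref{close}), each of those terms has norm at most $Ct^8a$. So $|\bar f(x)-\bar f(x')|\le(\sqrt d+C\beta+Ct^2)\delta$.

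\emph{Step 4: averaging over $t$.} Put $\chi=0$ where $a_1=0$, and elsewhere
\[
\chi=\max_j\Big(\min\Big\{1,\ \frac{a_j}{ta_1}-1,\ 2-\frac{2a_{j+1}}{t^{10}a_1}\Big\}\Big)_+ .
\]
This function vanishes off $\bigcup U_j$, and $|\chi(x)-\chi(x')|\le C\delta/(t^{10}a)$ in the notation of Step 3. By (\ref{close}), $f^t=\sigma+\chi(\bar f-\sigma)$ is a $C$-Lipschitz selection of $K+4\beta D$ on all of $\M$. It equals $\bar f$ at $x$ unless some ratio $a_i(x)/a_1(x)$ lies in $I_t=(t^{10}/2,2t)$.

Choose $q\ge1/\beta$ sufficiently small values of $t$ with disjoint intervals $I_t$, and then choose $\zeta$ small enough for all of them. For a given pair of points, the estimate of Step 3 applies to $f^t$ for all but at most $2d$ of these values. The average of the $f^t$ is therefore a $(\sqrt d+C\beta)$-Lipschitz selection of $K+4\beta D$. For small $\beta$ this proves the proposition.
\end{proof}

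\subsection{Proof of Theorem \ref{limit}.}

It suffices to show that $\gamma_\infty(\ell_2^d)\le\sqrt d$. Indeed, every $d$-dimensional space is $\sqrt d$-isomorphic to $\ell_2^d$, and $\ell_p^d$ is $d^{1/p-1/2}$-isomorphic to it for $1\le p\le2$. Proposition \ref{lower} gives the matching lower bounds.

Let $Y=\ell_2^d$, $\gamma=\gamma(d)$ and $\eta>0$. Let $n$ be large in terms of $d$ and $\eta$, and let $F$ satisfy $(H_N)$ with $N=(d+2)^{d+n+1}$. Put
\[
\Gamma_k(x)=\bigcap\{\Gamma(x,S):\#S\le(d+2)^k\}.
\]
By \cite[Lemma 3.4]{FS17}, $(H_N)$ implies that $\Gamma_0,\dots,\Gamma_{d+n}$ have non-empty values and form a $1$-chain.

We use the following consequence of Theorem \ref{main}, obtained by replacing one value of a mapping by a singleton. If a mapping has a $\lambda$-Lipschitz selection with value $y$ at $x$ on $S\cup\{x\}$ whenever $\#S\le2^d$, then it has a $\gamma\lambda$-Lipschitz selection on $\M$ with that value.

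Let $G(x)$ be the set of values at $x$ of all $\gamma$-Lipschitz selections of $F$, and put $D=G-G$. Then $G$ is a $\gamma$-core of $F$, and $\Gamma_d\subset G$ by the remark just made. The Minkowski average $K_0=\frac1n\sum_{k=d+1}^{d+n}\Gamma_k$ is contained in $G$. Shifting the index by one gives
\begin{equation}\label{K0}
K_0(x)\subset K_0(x')+\tfrac1nD(x')+\rho(x,x')B .
\end{equation}

Put $F_1=K_0+2^dn^{-1}D$. Let $y\in K_0(x)$ and $\#S\le2^d$. Starting from $y$, apply (\ref{K0}) along a minimal spanning tree of $S\cup\{x\}$. Each edge of the tree path joining two points is no longer than their distance. So we obtain a $2^d(1+2\gamma)$-Lipschitz selection of $F_1$ on $S\cup\{x\}$ with value $y$ at $x$.

Let $L=2^d(1+2\gamma)\gamma$, and let $K(x)$ be the set of values at $x$ of all $L$-Lipschitz selections of $F_1$. Then $K$ is $L$-Lipschitz and $K_0\subset K\subset F_1$. For large $n$ we have $K-K\subset2D$, and by (\ref{K0})
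\[
K(x)\subset K(x')+\frac{2^d+1}nD(x')+\Big(1+\frac{2^{d+1}\gamma}n\Big)\rho(x,x')B .
\]
Apply Proposition \ref{approx} to $K$ and $2D$, with the metric slightly rescaled. For large $n$ it gives a $(\sqrt d+2\eta)$-Lipschitz selection $f$ of $G+3\eta D$.

It remains to move $f$ into $G$. For $\#S\le2^d$, the restrictions to $S$ of the $\gamma$-Lipschitz selections of $F$ form a compact convex set $\mathcal S$ of dimension at most $d2^d$. By Minkowski's inequality for the centroid, its centroid $\phi$ satisfies $\phi+c(\mathcal S-\mathcal S)\subset\mathcal S$ with $c=1/(d2^d+1)$. So $\phi(x)+cD(x)\subset G(x)$ for $x\in S$. Theorem \ref{main}, applied to the mapping $x\mapsto\{y:y+cD(x)\subset G(x)\}$, now gives a $\gamma^2$-Lipschitz map $g$ on $\M$ with $g+cD\subset G$.

Take $\eta<c/3$ and $\theta=3\eta/c$. Then $(1-\theta)f+\theta g$ is a selection of $G$, and hence of $F$. Its Lipschitz constant is at most $\sqrt d+2\eta+3\eta\gamma^2/c$, and $\eta$ is arbitrarily small. \qed

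\section{Further results and comments.}

\subsection{Proof of Theorem \ref{conj}.}

Here $\nu=3$. We first construct a planar mapping whose third refinement is empty at one point but not at another. We then take cones over its values.

For $0<\delta<1$, let $\M_\delta$ be the following tree with its path pseudometric. Two points $x_1,x_2$ are joined by an edge of length $\delta$. To each $x_i$ attach points $w_i^+$ and $w_i^-$ by edges of length $1$, and give each $w_i^\pm$ a twin at distance $0$. Attach a point $z$ to $x_1$ by an edge of length $1/\delta$.

Let $\lambda_1,\lambda_2,\lambda_3\ge1$ be given. Put $a=\lambda_2\sqrt\delta$, and in the Euclidean plane put
\[
q_1=(0,0),\qquad q_2=(a,0),\qquad p_i^\pm=q_i\pm(0,\lambda_2).
\]
Let $Q$ be the rectangle with vertices $p_i^\pm$. Take $\delta$ so small that $\lambda_3\delta<a\le1$ and $\diam Q\le1/\delta$. Define $F=Q$ at $x_1$, $x_2$ and $z$. At $w_i^\pm$ and its twin, let $F$ be the segments $[p_i^\pm,p_1^\mp]$ and $[p_i^\pm,p_2^\mp]$ respectively.

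The rectangle lies within distance $1$ of each of these segments. Hence $F^{[1]}=Q$ at $x_1,x_2,z$, and $F^{[1]}=\{p_i^\pm\}$ at $w_i^\pm$ and its twin. The discs of radius $\lambda_2$ about $p_i^+$ and $p_i^-$ meet only at $q_i$. Since $\sqrt{1+\delta}\le1+\delta$ and $\sqrt{4+\delta}\le2+\delta$, it follows that
\[
F^{[2]}(x_i)=\{q_i\},\qquad F^{[2]}(w_i^\pm)=\{p_i^\pm\},\qquad F^{[2]}(z)=Q .
\]
As $|q_1-q_2|>\lambda_3\delta$, we get $F^{[3]}(x_1)=\emptyset$, while $F^{[3]}(z)=Q$.

Now let $F_R(x)\subset\ell_2^3$ be the convex hull of $F(x)\times\{0\}$ and the point $(0,0,R)$. This mapping has a constant selection. Also $F_R^{[k]}\supset F^{[k]}\times\{0\}$, so $0\in F_R^{[3]}(z)$.

Suppose that $y_R\in F_R^{[k]}(x)$ converges along a sequence $R\to\infty$. Then the first two coordinates of the limit form a point of $F^{[k]}(x)$. This is clear for $k=0$. It follows for larger $k$ by induction, using (\ref{refine}) and passing to subsequences. Since $F^{[3]}(x_1)$ is empty, the distance from $0$ to $F_R^{[3]}(x_1)$ tends to infinity. So no single $\gamma$ makes all the mappings $F_R^{[3]}$ $\gamma$-Lipschitz.

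To obtain a space that does not depend on the $\lambda_i$, take the disjoint union of the spaces $\M_{1/n}$, $n\ge2$, at infinite distance from one another. Use the construction on one component, and put $F_R=\{(0,0,R)\}$ on the others. \qed

\subsection{Final remarks.}

The refinements need not stabilize after $\nu$ steps, but they do detect selections. Suppose that $F^{[3m+3]}$, with all $\lambda_i=\lambda$, has non-empty values. The refinements then form a $\lambda$-chain, so Theorems \ref{core} and \ref{selector} give a $Cm^A\lambda$-Lipschitz selection. Conversely, every $\lambda$-Lipschitz selection lies in all these refinements.

The exponent $A$ produced by Section 4 is large, and we have not optimized it. The proof of Theorem \ref{limit} uses far more than $2^d$ test points. We do not know whether, with the sharp number $N(m,Y)$, one can achieve the order $m$ in Banach spaces or $\sqrt m$ in Hilbert spaces. By Proposition \ref{lower}, both would be optimal.

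\end{document}
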